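\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}

\def\P{{\mathrm P}}
\def\E{{\mathrm E}}
\def\R{{\mathbb R}}
\def\d{{\mathrm d}}
\newcommand{\slr}{\lambda_n^{\rm split}}
\newcommand{\csp}{c_{n,\alpha}^{\rm split}}
\newcommand{\that}{\widehat t}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\LARGE A short proof of the detection threshold for universal inference in Gaussian mixture models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Universal inference obtains a finite-sample valid test by fitting a model on one part of the data and evaluating the likelihood ratio on the other. For the contaminated Gaussian mixture with unrestricted mean, \citet{SD} proved that this split likelihood ratio statistic has a normal limit under homogeneity, and they found its sharp detection threshold on the scale $(n^{-1}\log\log n)^{1/2}$. Their proofs build on the extreme value theory of the classical likelihood ratio test. We give a short, self-contained proof of their theorems, the critical case included, that uses neither this theory nor any strong approximation. The alternative is replaced by a normal shift, an exact identity turns the shift into a deterministic drift, and suprema of likelihood ratios are bounded by the Fisher length of a curve. The argument also gives the limiting power throughout the critical window.
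\end{abstract}

{\bf Keywords:} Detection threshold, Fisher information, mixture model, split likelihood ratio test, universal inference.

\section{Introduction}\label{sec:intro}

Let $\phi$ be the standard normal density. The contaminated Gaussian mixture
\begin{equation}\label{eq:model}
f_{q,t}(x)=(1-q)\phi(x)+q\phi(x-t),\qquad q\in[0,1],\quad t\in\R,
\end{equation}
is a basic example of an irregular model. Under the homogeneity hypothesis $H_0:f_{q,t}=\phi$ the parameters are not identified, and the range of $t$ is not compact. We recall what is known about testing $H_0$ (Sections~\ref{sub:lrt}--\ref{sub:ui}) and then describe our argument (Section~\ref{sub:new}).

\subsection{Likelihood ratio tests}\label{sub:lrt}

\citet{Har} discovered that the likelihood ratio statistic $\lambda_n$ diverges under $H_0$, because the scores at well separated values of $t$ are nearly independent. \citet{BC} found the limit law of the maximal score. \citet{LS} transferred it to the likelihood ratio test (LRT), showing that $\lambda_n-\log\log n$ has a limit of Gumbel type. The LRT has trivial power against contiguous alternatives with convergent location \citep{AGM}. For small locations, its power jumps at $|qt|=(n^{-1}\log\log n)^{1/2}$ \citep{HS}.

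\subsection{Universal inference in mixture models}\label{sub:ui}

The split likelihood ratio test (SLRT) of \citet{WRB} keeps its level without regularity conditions. Its cost in power was examined by \citet{StD}, \citet{TD} and \citet{DRBW}.

\citet{SD} determined the behavior of the SLRT in model~\eqref{eq:model}. They obtained its null limit (their Theorem~3.3) and its power against contiguous alternatives (Theorem~4.2). Their central result (Theorem~5.2) is that the SLRT has the detection threshold of the LRT multiplied by $m_1^{-1/2}$, where $m_1$ is the fraction of the data used for fitting. Their proofs, the only ones we know of, draw on theorems and intermediate estimates of \citet{BC}, \citet{LS}, \citet{HS} and \citet{AGM}. They also use the Hungarian construction, weighted empirical process bounds, and the extreme value theory of stationary Gaussian processes.

\subsection{A shorter route}\label{sub:new}

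We prove all three theorems without any of these ingredients. Beyond textbook inequalities, we use Lindeberg's central limit theorem and replacement method, a moment inequality of \citet{vBE}, and, in Section~\ref{sec:4} only, Le~Cam's third lemma. Three observations make this possible.

First, the maximal score is needed only up to an error $o_\P(1)$, and at this precision its Gumbel fluctuations are invisible. The upper bound follows from the fact that likelihood ratios have mean one. The lower bound follows from a normal approximation on a sparse grid.

Second, the inequality behind this upper bound also disposes of all large $|t|$ at once, after conditioning on a bound for the sample maximum.

Third, the alternatives at the threshold need no likelihood analysis of their own. They are close in total variation to a normal shift. After a change of the mixing weight, a shift adds an explicit nonrandom term to the null log-likelihood; see~\eqref{eq:shift}. All stochastic estimates can therefore be made under $H_0$.

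Several ideas are inherited. The cut of the $t$-axis near $\sqrt{(\log n)/2}$ comes from \citet{BC} and \citet{LS}, and the sparse grid from \citet{Har}. The competition between small and large $t$ is the mechanism found by \citet{HS}. The form of the expansion of the split statistic, and the use of the independence of the subsamples to get a normal limit, are due to \citet{SD}. The sources of the maximal inequality are given before Lemma~\ref{lem:length}.

\subsection{Outline of the paper}

Section~\ref{sec:2} defines the test. Section~\ref{sec:3} derives the null limit and contains all the lemmas. Section~\ref{sec:4} treats contiguous alternatives. Section~\ref{sec:5}, which does not depend on Section~\ref{sec:4}, proves the threshold theorem. Section~\ref{sec:6} is a brief discussion.

\paragraph*{Notations.}
Table~\ref{tab:1} collects the recurring symbols. The variables $Z$ and $Z_{i,k}$, $1\le i\le n_k$, $k=0,1$, are independent and standard normal, with distribution function $\Phi=1-\overline\Phi$. We write $\|h\|_r=(\E|h(Z)|^r)^{1/r}$, and a dot denotes a derivative in $t$. The positive constants $c,C$ do not depend on $n$ or $t$ and may change from line to line. Throughout, $n$ is large, and ``with high probability'' means with probability tending to one.

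\begin{table}[ht]
\centering
\caption{Recurring notations}\label{tab:1}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll@{\qquad\quad}ll}
\hline
$L$ & $\log\log n$ & $g_t(x)$ & $\exp(tx-t^2/2)$\\
$R$ & $L^{1/4}$ & $\sigma(t)$ & $(e^{t^2}-1)^{1/2}$\\
$\delta$ & $L/\sqrt{\log n}$ & $\rho(t)$ & $t/\sigma(t)$, with $\rho(0)=1$\\
$T$ & $\sqrt{(1-\delta)(\log n)/2}$ & $w_t(x)$ & $\{g_t(x)-1\}/\sigma(t)$, with $w_0(x)=x$\\
$n_0,\ n_1$ & $\lfloor m_0n\rfloor,\ \lceil m_1n\rceil$ & $S_k(t)$ & $n_k^{-1/2}\sum_i w_t(Z_{i,k})$\\
$\beta$ & $m_0/m_1$ & $\ell_k(p,t)$ & $\sum_i\log\{1-p+pg_t(Z_{i,k})\}$\\
\hline
\end{tabular}
\end{table}

\section{Background on the split likelihood ratio test}\label{sec:2}

Fix $\alpha\in(0,1)$ and $m_0,m_1\in(0,1)$ with $m_0+m_1=1$. An i.i.d.\ sample of size $n$ is divided into $D_k=(X_{1,k},\dots,X_{n_k,k})$, $k=0,1$. Let $(\widehat q,\that)$ be any measurable maximizer of the likelihood of $D_1$ in model~\eqref{eq:model}. Moving $t$ towards the range of the data increases every $\phi(X_{i,1}-t)$. Hence a maximizer exists, and
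\begin{equation}\label{eq:range}
|\that|\le\max_i|X_{i,1}|\quad\text{whenever }\widehat q>0.
\end{equation}
The split likelihood ratio statistic is
\[
\slr=2\sum_{i=1}^{n_0}\log\frac{f_{\widehat q,\that}(X_{i,0})}{\phi(X_{i,0})}.
\]
Under $H_0$, the variable $\exp(\slr/2)$ has conditional mean one given $D_1$. Rejecting when $\slr>-2\log\alpha$ thus gives a test of level $\alpha$ for every $n$ \citep{WRB}. Following \citet{SD}, we also consider the asymptotic critical value
\[
\csp=2\sqrt{\beta L}\,\Phi^{-1}(1-\alpha)-\beta L .
\]

\section{Asymptotic null distribution}\label{sec:3}

\begin{theorem}[Theorem~3.3 in \citealp{SD}]\label{thm:null}
Under $H_0$,
\[
\frac{\slr+\frac{m_0}{m_1}\log\log n}{2\sqrt{\frac{m_0}{m_1}\log\log n}}\stackrel{\sf d}{\longrightarrow}N(0,1).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
Take $X_{i,k}=Z_{i,k}$. By Lemma~\ref{lem:max} below, the supremum of $S_1$ is $O_\P(R)$ over $|t|\le R$ and $\sqrt L+o_\P(1)$ over $R\le|t|\le T$. Lemma~\ref{lem:main}(i)--(ii) with $\theta=0$ then shows that $R<|\that|\le T$ with high probability and that
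\begin{equation}\label{eq:null}
\frac{\slr+\beta L}{2\sqrt{\beta L}}=S_0(\that)+o_\P(1).
\end{equation}
The right-hand side converges to $N(0,1)$ by Lemma~\ref{lem:main}(iii).
\end{proof}

We now prove the lemmas, in logical order. Direct calculation gives
\begin{equation}\label{eq:cov}
\E w_t(Z)=0,\qquad \|w_t\|_2=1,\qquad \E w_s(Z)w_t(Z)=\frac{e^{st}-1}{\sigma(s)\sigma(t)}\quad(s,t\neq0).
\end{equation}
Differentiating the first two identities shows that $\dot w_t(Z)$ and $w_t(Z)\dot w_t(Z)$ are centered. On $[0,\infty)$, the function $\rho(t)=\{\sum_{j\ge0}t^{2j}/(j+1)!\}^{-1/2}$ is smooth and strictly decreasing; in particular, $\sigma(t)\ge|t|$. Since $w_{-t}(x)=w_t(-x)$ for $t\ne0$, it is enough to consider $t\ge0$ in the proofs of Lemmas~\ref{lem:quad}, \ref{lem:max} and~\ref{lem:outer}. Uniformity in $t$ always comes from the elementary bound
\begin{equation}\label{eq:ftc}
\sup_{t_0\le t\le t_1}|F(t)|\le|F(t_0)|+\int_{t_0}^{t_1}|\dot F(t)|\,\d t .
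\end{equation}

The first lemma shows that a single moment bound, of order $2+\delta$, makes the likelihood quadratic on all of $[-T,T]$.

\begin{lemma}\label{lem:quad}
Let $k\in\{0,1\}$.
\begin{enumerate}[(i)]
\item For $2\le r\le3$ and $t\neq0$,
\[
\|w_t\|_r\le Ce^{(r-2)t^2/2},\qquad \|\dot w_t\|_r\le C\{1+(r-2)|t|\}e^{(r-2)t^2/2}.
\]
\item Uniformly over $|t|\le T$ and $p\in[0,1]$ with $a:=\sqrt{n_k}\,p\sigma(t)\le L$,
\[
\ell_k(p,t)=aS_k(t)-a^2/2+o_\P(1).
\]
\item For any nonrandom $t_n\in[-T,T]$, the summands of $S_k(t_n)$ satisfy Lindeberg's condition. Hence $S_k(t_n)\stackrel{\sf d}{\longrightarrow}N(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
(i) For $0\le t\le1$ we have $w_t(x)=\rho(t)\int_0^1(x-st)g_{st}(x)\,\d s$. This is smooth in $t$, and $|w_t(x)|+|\dot w_t(x)|\le C(1+x^2)e^{|x|}$. For $t\ge1$ we have $w_t(x)=(1-e^{-t^2})^{-1/2}(e^{tx-t^2}-e^{-t^2/2})$, so
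\[
|w_t(x)|\le C+Ce^{tx-t^2},\qquad |\dot w_t(x)|\le C+C(1+|x-2t|)e^{tx-t^2}.
\]
Now use the identity $\E\{h(Z)e^{r(tZ-t^2)}\}=e^{r(r-2)t^2/2}\,\E h(Z+rt)$.

(ii) Take $r=2+\delta$. Since $1/r\ge1/2-\delta/4$,
\[
n^{1/r-1/2}e^{\delta T^2/2}=\exp\Big\{\frac{\delta\log n}{2}\Big(\frac{1-\delta}{2}-\frac1r\Big)\Big\}\le e^{-L^2/8}.
\]
Therefore (i) gives
\begin{equation}\label{eq:lyap}
\|w_t\|_r+\|\dot w_t\|_r\le n^{1/2-1/r}\epsilon_n\quad(0\le t\le T),\qquad \epsilon_n:=CLe^{-L^2/8},
\end{equation}
and $\epsilon_n$ tends to zero faster than any power of $1/\log n$.

Put $W=n_k^{-1/2}\max_i\sup_{0\le t\le T}|w_t(Z_{i,k})|$ and $V(t)=n_k^{-1}\sum_iw_t(Z_{i,k})^2$. Bounding the maximum of the $r$th powers by their sum and using \eqref{eq:ftc} and \eqref{eq:lyap}, we get $\E W\le CT\epsilon_n$. The inequality of \citet{vBE} states that $\E|\sum_i\xi_i|^s\le2\sum_i\E|\xi_i|^s$ for independent centered $\xi_i$ and $1\le s\le2$. With $s=r/2$ it yields
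\[
\E|\dot V(t)|\le Cn^{2/r-1}\|w_t\|_r\|\dot w_t\|_r\le C\epsilon_n^2 .
\]
So $\sup_{0\le t\le T}|V(t)-1|=O_\P(n^{-1/2}+T\epsilon_n^2)$ by \eqref{eq:ftc}. Finally, $\ell_k(p,t)=\sum_i\log\{1+aw_t(Z_{i,k})/\sqrt{n_k}\}$, and $|\log(1+y)-y+y^2/2|\le|y|^3$ for $|y|\le1/2$. On the event $LW\le1/2$, which has high probability,
\[
|\ell_k(p,t)-aS_k(t)+a^2/2|\le L^2|V(t)-1|+L^3WV(t).
\]
The right-hand side is $o_\P(1)$ uniformly in $t$.

(iii) For fixed $\eta>0$, \eqref{eq:lyap} gives $\E[w_{t_n}(Z)^2;\,|w_{t_n}(Z)|>\eta\sqrt n\,]\le\eta^{-\delta}\epsilon_n^r\to0$.
\end{proof}

The next lemma bounds a likelihood ratio along a curve by the Fisher length of the curve. The idea is not new. Controlling a likelihood ratio process through fractional powers and Hellinger distances is the method of \citet{IH}. For $\zeta=1$, the left-hand side is the sum of \citet{Sht}, which \citet{CPZ} apply to likelihood ratio statistics in logistic regression. Bounds of this kind through the total variation of the likelihood appear in \citet{GLMM} and \citet{Melo}. We write $\nu h=\int h\,\d\nu$ and $\|h\|_\nu^2=\nu h^2$.

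\begin{lemma}\label{lem:length}
Let $\xi_1,\dots,\xi_N$ be i.i.d.\ with law $\nu$, and let $J$ be a compact interval. Let $h_t\ge-1/2$ be continuously differentiable in $t\in J$, with $\nu h_t=\nu\dot h_t=0$. Put $\Lambda_t=\prod_i\{1+h_t(\xi_i)\}$. Then, for $1/2<\zeta\le1$,
\[
\E\sup_{t\in J}\Lambda_t^\zeta\le\Big(1+\sqrt{2N}\int_J\|\dot h_t\|_\nu\,\d t\Big)\sup_{t\in J}\big(\E\Lambda_t^{2\zeta-1}\big)^{1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:length}]
We have $\dot\Lambda_t=\Lambda_t\Sigma_t$, where $\Sigma_t=\sum_i\dot h_t(\xi_i)/\{1+h_t(\xi_i)\}$. Under the probability measure with density $\Lambda_t$, the terms of $\Sigma_t$ are independent and centered. Hence $\E\Lambda_t\Sigma_t^2=N\nu\{\dot h_t^2/(1+h_t)\}\le2N\|\dot h_t\|_\nu^2$. Writing $\Lambda_t^\zeta=\Lambda_t^{\zeta-1/2}\Lambda_t^{1/2}$ and using the Cauchy--Schwarz inequality,
\[
\E\Lambda_t^\zeta\le(\E\Lambda_t^{2\zeta-1})^{1/2},\qquad
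\E\Lambda_t^\zeta|\Sigma_t|\le(\E\Lambda_t^{2\zeta-1})^{1/2}\sqrt{2N}\,\|\dot h_t\|_\nu .
\]
Apply \eqref{eq:ftc} to $\Lambda_t^\zeta$.
\end{proof}

We can now find the maximal score to the required precision.

\begin{lemma}\label{lem:max}
\begin{enumerate}[(i)]
\item For $u>0$, the oscillation of $S_1$ on each of $[0,u]$ and $[-u,0)$ has expectation at most $Cu$. In particular, $\sup_{|t|\le R}|S_1(t)|=O_\P(R)$.
\item $\sup_{R\le|t|\le T}S_1(t)=\sqrt L+o_\P(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
(i) We have $\E|\dot S_1(t)|\le\|\dot w_t\|_2\le C$ by Lemma~\ref{lem:quad}(i), and $S_1(0)=-S_1(0-)$ is standard normal.

(ii) \emph{Upper bound.} Apply Lemma~\ref{lem:length} to the $Z_{i,1}$ with $\zeta=1$, $J=[R,T]$ and $h_t=\sqrt{L/n_1}\,w_t$. Since $T\le e^{L/2}$, we get $\E\sup_J\Lambda_t\le C\sqrt L\,e^{L/2}$. By Lemma~\ref{lem:quad}(ii) with $a=\sqrt L$ and Markov's inequality, with high probability,
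\[
\sqrt L\,\sup_JS_1(t)-L/2+o_\P(1)=\sup_J\log\Lambda_t\le L/2+\log L .
\]
Thus $\sup_JS_1\le\sqrt L+o_\P(1)$.

\emph{Lower bound.} Take the points $t_j=jL\in[R,T]$, $1\le j\le d:=\lfloor\sqrt{\log n}/(2L)\rfloor$. By Lemma~\ref{lem:quad}(i) and \eqref{eq:cov}, the variables $w_{t_j}(Z)$ have third absolute moments at most $Cn^{3/8}$ and pairwise covariances in $[0,2e^{-L^2/2}]$. Fix $\eta>0$ and a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,-2\eta]$ and $0$ on $[-\eta,\infty)$. Let $F(x)=\prod_{j\le d}\chi(x_j-\sqrt L)$. Its partial derivatives of order at most three are bounded by a constant that depends only on $\eta$.

Replace the $n_1$ summands of the vector $(S_1(t_j))_{j\le d}$, one at a time, by independent $N(0,I_d/n_1)$ vectors, and expand $F$ to second order at each step. The first order terms and the diagonal second order terms cancel in expectation. With $G\sim N(0,I_d)$, this leaves
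\[
\big|\E F\big(S_1(t_1),\dots,S_1(t_d)\big)-\E F(G)\big|\le C_\eta\big(d^2e^{-L^2/2}+d^3n^{-1/2}n^{3/8}\big)\to0 .
\]
Consequently,
\[
\P\Big\{\max_jS_1(t_j)\le\sqrt L-2\eta\Big\}\le\Phi(\sqrt L-\eta)^d+o(1).
\]
This tends to zero because $\log\{d\,\overline\Phi(\sqrt L-\eta)\}=\eta\sqrt L-O(\log L)\to\infty$.
\end{proof}

A second application of Lemma~\ref{lem:length} excludes $|t|\ge T$. The term $n^{2/3}p$ leaves room for the drift that appears under a shift.

\begin{lemma}\label{lem:outer}
$\sup\{\ell_1(p,t)+n^{2/3}p:\ p\in[0,1],\ |t|\ge T\}=O_\P(L^{3/4})$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:outer}]
Define $b$ by $n\overline\Phi(b)=1/R$. Then $b\sim\sqrt{2\log n}$ and $b\le\sqrt{2\log n}$, so $b/2-T\le\delta\sqrt{\log n}=L$. The event $\max_iZ_{i,1}\le b$ has probability at least $1-1/R$, and we condition on it for the rest of the proof. The $Z_{i,1}$ are then i.i.d.\ with the law $\nu$ of $Z$ given $Z\le b$. As $g_t(x)\le g_b(x)$ for $x\le b\le t$, we need only consider $t\in J:=[T,b]$.

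\emph{Step 1: standardizing under $\nu$.} Put $\tau(t)=\|g_t\|_\nu$, $v_t=g_t/\tau(t)$ and $u_t=v_t-\nu v_t$. Integrating over $[b-1/b,b]$ and using $\phi(b)/b\ge\overline\Phi(b)$ gives
\[
\tau(t)^2\ge e^{-2}g_t(b)^2\phi(b)/b\ge e^{-2}g_t(b)^2/(nR).
\]
Here $g_t(b)\ge g_T(b)=n^{3/4+o(1)}$. Also $\nu g_t\le\E g_t(Z)=1$, because $g_t$ is increasing. Hence, on $(-\infty,b]$,
\begin{equation}\label{eq:u}
\tau(t)\ge n^{1/5},\qquad -1\le u_t\le e\sqrt{nR},\qquad \tfrac12\le\|u_t\|_\nu^2\le1,\qquad g_t-1\le\tau(t)u_t .
\end{equation}

\emph{Step 2: the curve $u_t$ is short.} We have $\dot v_t(x)=(x-x_t)v_t(x)$ for some number $x_t$. Since $\nu(v_t\dot v_t)=0$, this number is the mean of the probability measure $v_t^2\nu$, and $\|\dot v_t\|_\nu^2$ is its variance. The measure is $N(2t,1)$ conditioned on $(-\infty,b]$. If $2t-b\le1$, its variance is at most $1/\Phi(-1)$. If $2t-b>1$, the distance $y\ge0$ to $b$ has density proportional to $e^{-(2t-b)y-y^2/2}$. It is then stochastically smaller than an exponential variable of rate $2t-b$, so the variance is at most $2/(2t-b)^2$. As $\|\dot u_t\|_\nu\le\|\dot v_t\|_\nu$,
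\begin{equation}\label{eq:short}
\int_J\|\dot u_t\|_\nu\,\d t\le C(L+\log b)\le CL .
\end{equation}
Let $U(t)=n_1^{-1/2}\sum_iu_t(Z_{i,1})$. Applying \eqref{eq:ftc} to $U^2$ gives $\E\sup_JU^2\le1+2\int_J\|\dot u_t\|_\nu\,\d t\le CL$.

\emph{Step 3: concavity.} Let $h_t=Ru_t/\sqrt{n_1}$. By \eqref{eq:u}, $-1/2\le h_t\le CR^{3/2}$, and so
\[
1-\nu\sqrt{1+h_t}=\frac12\,\nu\Big\{\frac{h_t^2}{(1+\sqrt{1+h_t})^2}\Big\}\ge\frac{c\,\nu h_t^2}{R^{3/2}}\ge\frac{c\sqrt R}{n_1}.
\]
Thus $\Lambda_t=\prod_i\{1+h_t(Z_{i,1})\}$ satisfies $\E\Lambda_t^{1/2}\le e^{-c\sqrt R}$. Lemma~\ref{lem:length} with $\zeta=3/4$ and \eqref{eq:short} give
\[
\E\sup_J\Lambda_t^{3/4}\le CRLe^{-c\sqrt R}=CR^5e^{-c\sqrt R}\to0 .
\]
With high probability, therefore, $\log\Lambda_t\le-1$ for all $t\in J$. On this event the concave function
\[
\psi_t(a)=\sum_i\log\{1+au_t(Z_{i,1})/\sqrt{n_1}\}+a/R,\qquad a\ge0,
\]
taken to be $-\infty$ where a logarithm is undefined, has $\psi_t(0)=0$ and $\psi_t(R)\le0$. So $\psi_t(a)\le0$ for $a\ge R$. For $a\le R$, the bound $\log(1+y)\le y$ gives $\psi_t(a)\le R|U(t)|+1$. By \eqref{eq:u}, we conclude that
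\[
\ell_1(p,t)+n^{2/3}p\le\psi_t\big(\sqrt{n_1}\,p\tau(t)\big)\le R\sup_J|U|+1=O_\P(L^{3/4}).\qedhere
\]
\end{proof}

The last lemma expands the split statistic. We allow a shift of the data, so that the lemma serves in Section~\ref{sec:5} as well.

\begin{lemma}\label{lem:main}
Let $X_{i,k}=Z_{i,k}+\theta$, where $\theta=\theta_n=O(\sqrt{L/n})$ is nonrandom. Put
\[
Y_k(t)=S_k(t)+\sqrt{n_k}\,\theta\rho(t),\qquad M=\sup_{|t|\le T}Y_1(t).
\]
Then:
\begin{enumerate}[(i)]
\item $|\that|\le T$ with high probability, and $Y_1(\that)=M+o_\P(1)$;
\item $\slr=2\sqrt\beta\,MY_0(\that)-\beta M^2+o_\P(\sqrt L)$;
\item $\P\{S_0(\that)\le x\mid D_1\}\to\Phi(x)$ in probability, for every $x\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
For each $t$, the map $q\mapsto p=qe^{t\theta}/(1-q+qe^{t\theta})$ is a bijection of $[0,1]$, and
\begin{equation}\label{eq:shift}
\frac{f_{q,t}(z+\theta)}{\phi(z+\theta)}=1-q+qe^{t\theta}g_t(z)=\frac{1-p+pg_t(z)}{1-p+pe^{-t\theta}} .
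\end{equation}
The log-likelihood ratio of $D_k$ is therefore exactly
\[
Q_k(p,t)=\ell_k(p,t)+n_k\Delta(p,t),\qquad \Delta(p,t)=-\log(1-p+pe^{-t\theta}).
\]
If $\widehat p$ corresponds to $\widehat q$, then $(\widehat p,\that)$ maximizes $Q_1$ and $\slr=2Q_0(\widehat p,\that)$.

Concavity of the logarithm gives $p(1-e^{-t\theta})\le\Delta(p,t)\le pt\theta$. In particular,
\[
Q_k(p,t)\le\overline Q_k(p,t):=\ell_k(p,t)+n_kpt\theta,
\]
and $\overline Q_k$ is concave in $p$ and vanishes at $p=0$. If $|t|\le T$ and $a=\sqrt{n_k}\,p\sigma(t)\le L$, then $\overline Q_k-Q_k\le n_kpt^2\theta^2\le\sqrt n\,LT\theta^2\to0$. By Lemma~\ref{lem:quad}(ii), uniformly in this range,
\begin{equation}\label{eq:Q}
Q_k(p,t)=\overline Q_k(p,t)+o(1)=aY_k(t)-a^2/2+o_\P(1).
\end{equation}
Since $|\rho|\le1$ and $\sqrt L\,\rho(R)\to0$, Lemma~\ref{lem:max} gives
\begin{equation}\label{eq:far}
M\ge\sup_{R\le|t|\le T}Y_1(t)=\sqrt L+o_\P(1)\qquad\text{and}\qquad M=O_\P(\sqrt L).
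\end{equation}

(i) By Lemma~\ref{lem:max}(i), $Y_1$ oscillates by $O_\P(\sqrt L\,n^{-1/4})$ on $[0,n^{-1/4}]$ and on $[-n^{-1/4},0)$. So there is a $t$ with $n^{-1/4}\le|t|\le T$ and $Y_1(t)=M-O_\P(\sqrt L\,n^{-1/4})$. For such $t$, every $a\in[0,L]$ corresponds to a weight $p\le1$. Choosing $a=M$ in \eqref{eq:Q} yields
\begin{equation}\label{eq:lower}
2Q_1(\widehat p,\that)\ge M^2-o_\P(1).
\end{equation}

The statements in this paragraph hold with high probability. By \eqref{eq:far} and \eqref{eq:lower}, $Q_1(\widehat p,\that)\ge L/3$. Then $|\that|\le\log n$ by \eqref{eq:range}, so $L/3\le\overline Q_1(\widehat p,\that)\le\ell_1(\widehat p,\that)+n^{2/3}\widehat p$. Lemma~\ref{lem:outer} now forces $|\that|\le T$. Moreover, $\widehat a:=\sqrt{n_1}\,\widehat p\sigma(\that)\le L$. Otherwise concavity would make $\overline Q_1(\cdot,\that)$ positive at the weight with $a=L$, where \eqref{eq:Q} bounds it by $LM-L^2/2+o_\P(1)<0$.

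We may thus apply \eqref{eq:Q} at the maximizer:
\[
2Q_1(\widehat p,\that)=M^2-(\widehat a-M)^2-2\widehat a\{M-Y_1(\that)\}+o_\P(1).
\]
Both subtracted terms are nonnegative, so both are $o_\P(1)$ by \eqref{eq:lower}. Hence $\widehat a=M+o_\P(1)$ and, as $M\to\infty$ in probability, $Y_1(\that)=M+o_\P(1)$.

(ii) Given $D_1$, the variable $S_0(\that)$ has mean zero and variance one, so $Y_0(\that)=O_\P(\sqrt L)$. Apply \eqref{eq:Q} with $k=0$ and $a=\sqrt{n_0/n_1}\,\widehat a=\sqrt\beta\,M+o_\P(1)$.

(iii) The sequence in Lemma~\ref{lem:quad}(iii) is arbitrary, so $\P\{S_0(t)\le x\}\to\Phi(x)$ uniformly in $|t|\le T$. The claim follows from (i), because $S_0$ is independent of $D_1$.
\end{proof}

\section{Power analysis I}\label{sec:4}

Let the sample have density $f_{q_n,\mu_n}$, where
\[
H_{1,n}:\qquad \sqrt n\,q_n\mu_n\to\gamma\in\R,\qquad \mu_n\to\mu\in\R .
\]
Against these alternatives the LRT has limiting power $\alpha$ \citep{AGM}. The SLRT does not detect them either.

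\begin{theorem}[Theorem~4.2 in \citealp{SD}]\label{thm:contig}
Under $H_{1,n}$,
\[
\P\{\slr>-2\log\alpha\}\to0\qquad\text{and}\qquad\P\{\slr>\csp\}\to\alpha .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:contig}]
In this proof, $S_0$ and $\ell_0$ are computed from the observations $X_{i,0}$. Under $H_0$, the likelihood ratio of $H_{1,n}$ has second moment $\{1+q_n^2\sigma(\mu_n)^2\}^n=O(1)$. By the Cauchy--Schwarz inequality, events of vanishing probability under $H_0$ have vanishing probability under $H_{1,n}$. So \eqref{eq:null} remains true, and $R<|\that|\le T$ with high probability. Conditioning on $D_1$, it suffices to show that $S_0(t_n)\stackrel{\sf d}{\longrightarrow}N(0,1)$ under $H_{1,n}$ for every nonrandom sequence with $R<|t_n|\le T$.

The numbers $\sqrt{n_0}\,q_n\sigma(\mu_n)$ have a finite limit $a$. Under $H_0$, Lemma~\ref{lem:quad}(ii) shows that the log-likelihood ratio of $D_0$ is $\ell_0(q_n,\mu_n)=aS_0(\mu_n)-a^2/2+o_\P(1)$. By \eqref{eq:cov}, the covariance of $S_0(t_n)$ and $S_0(\mu_n)$ is at most $|\rho(t_n)|e^{|t_n\mu_n|}\to0$ in absolute value. By Lemma~\ref{lem:quad}(iii) and the bivariate Lindeberg theorem, $S_0(t_n)$ and $\ell_0(q_n,\mu_n)$ converge jointly under $H_0$ to independent $N(0,1)$ and $N(-a^2/2,a^2)$ variables. In this situation Le~Cam's third lemma \citep[Example~6.7]{vdV} states that the limit of $S_0(t_n)$ under the alternative is shifted by the limiting covariance, which is zero.
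\end{proof}

\section{Power analysis II}\label{sec:5}

Now let the sample have density $f_{q_n,\mu_n}$, where
\[
H_{1,n}^{\#}:\qquad q_n\mu_n=\gamma(n^{-1}\log\log n)^{1/2},\qquad \mu_n=O\{(\log n)^{-1/2}\}.
\]
\citet{HS} showed that the limiting power of the LRT is $\alpha$, $(1+\alpha)/2$ or $1$ according as $|\gamma|$ is less than, equal to or greater than $1$. The counterpart for the SLRT is as follows.

\begin{theorem}[Theorem~5.2 in \citealp{SD}]\label{thm:threshold}
Under $H_{1,n}^{\#}$,
\[
\Big(\P\{\slr>-2\log\alpha\},\ \P\{\slr>\csp\}\Big)\longrightarrow
\begin{cases}
(0,\ \alpha),&|\gamma|<m_1^{-1/2},\\
\big(1/2,\ (1+\alpha)/2\big),&|\gamma|=m_1^{-1/2},\\
(1,\ 1),&|\gamma|>m_1^{-1/2}.
\end{cases}
\]
\end{theorem}

These are the cases $s=-\infty$, $s=0$ and $s=\infty$ of the next statement, which takes no longer to prove.

\begin{theorem}\label{thm:window}
Let the sample have density $f_{q_n,\mu_n}$, where $q_n\mu_n=O(\sqrt{L/n})$, $\mu_n=o(L^{-1/2})$, and
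\[
\sqrt{m_1n}\,|q_n\mu_n|-\sqrt L\to s\in[-\infty,\infty].
\]
Then
\[
\P\{\slr>-2\log\alpha\}\to\Phi(s)\qquad\text{and}\qquad\P\{\slr>\csp\}\to\alpha+(1-\alpha)\Phi(s).
\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:threshold} and~\ref{thm:window}]
Put $\theta=q_n\mu_n$. Reflecting the data if necessary, we assume $\theta\ge0$.

\emph{Step 1: the alternative is a shift.} An observation has the law of $Z+\theta+B$, where $B$ is independent of $Z$ and equals $\mu_n-\theta$ with probability $q_n$ and $-\theta$ otherwise. We have $\E B=0$, $\E B^2\le|\theta\mu_n|$ and $|B|\le1$. Let $B'$ be an independent copy of $B$. The usual second moment calculation for Gaussian mixtures \citep{IS}, which rests on $\E g_u(Z)g_v(Z)=e^{uv}$, gives
\[
\int\frac{f_{q_n,\mu_n}(x)^2}{\phi(x-\theta)}\,\d x=\E e^{BB'}\le1+\E BB'+\E(BB')^2\le1+\theta^2\mu_n^2 .
\]
The total variation distance between the law of the sample and $N(\theta,1)^{\otimes n}$ is thus at most $\{(1+\theta^2\mu_n^2)^n-1\}^{1/2}$. This tends to zero, since $n\theta^2\mu_n^2=O(L\mu_n^2)\to0$. We may therefore assume $X_{i,k}=Z_{i,k}+\theta$ and use Lemma~\ref{lem:main}.

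\emph{Step 2: the location of $\that$.} Let $A_n=\{|\that|\le R\}$. We claim that
\begin{equation}\label{eq:A}
\P(A_n)\to\Phi(s).
\end{equation}
Put $\kappa=\sqrt{n_1}\,\theta$, so that $Y_1=S_1+\kappa\rho$ and $\kappa-\sqrt L\to s$. By Lemma~\ref{lem:main}(i) and \eqref{eq:far}, we have to compare $\sup_{|t|\le R}Y_1(t)$ with $\sqrt L+o_\P(1)$. Passing to subsequences, we may suppose that either $\kappa\le\sqrt L/2$ for all $n$ or $\kappa>\sqrt L/2$ for all $n$.

In the first case $s=-\infty$, and the supremum is at most $\sqrt L/2+O_\P(R)$ by Lemma~\ref{lem:max}(i). So \eqref{eq:A} holds.

In the second case, fix $\eta>0$ and use Lemma~\ref{lem:max}(i) twice. On $[-R,R]\setminus[0,\eta]$ we have $Y_1\le\kappa\rho(\eta)+O_\P(R)$, which is less than $Y_1(0)=\kappa+S_1(0)$ with high probability. On $[0,\eta]$, the process $Y_1$ exceeds $Y_1(0)$ by at most the oscillation of $S_1$, whose mean is at most $C\eta$. As $\eta$ is arbitrary,
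\[
\sup_{|t|\le R}Y_1(t)=\kappa+S_1(0)+o_\P(1).
\]
Since $S_1(0)$ is standard normal, $\P(A_n)=\P\{\kappa+S_1(0)>\sqrt L\}+o(1)$, and \eqref{eq:A} follows.

\emph{Step 3: the statistic.} On $A_n$ we have $S_1(\that)=O_\P(R)$, so Lemma~\ref{lem:main}(i) and (iii) give
\[
Y_0(\that)=S_0(\that)+\sqrt{n_0/n_1}\,\{Y_1(\that)-S_1(\that)\}=\sqrt\beta\,M+O_\P(R).
\]
By Lemma~\ref{lem:main}(ii) and \eqref{eq:far}, $\slr=\beta M^2+o_\P(L)\ge\beta L-o_\P(L)$ on $A_n$. Hence both tests reject on $A_n$, apart from an event of vanishing probability.

On $A_n^c$, Lemma~\ref{lem:main}(i) and \eqref{eq:far} give $M=\sqrt L+o_\P(1)$. Also $Y_0(\that)=S_0(\that)+o(1)$, because $\sqrt L\,\rho(R)\to0$. By Lemma~\ref{lem:main}(ii), the null expansion \eqref{eq:null} holds on $A_n^c$. As $A_n$ is determined by $D_1$, Lemma~\ref{lem:main}(iii) yields
\[
\P\{\slr>-2\log\alpha\}=\P(A_n)+o(1),\qquad
\P\{\slr>\csp\}=\P(A_n)+\alpha\P(A_n^c)+o(1).
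\]
Together with \eqref{eq:A}, this proves Theorem~\ref{thm:window}. Under $H_{1,n}^{\#}$ its hypotheses hold with $\sqrt{m_1n}\,|q_n\mu_n|-\sqrt L=(\sqrt{m_1}\,|\gamma|-1)\sqrt L$, which gives Theorem~\ref{thm:threshold}.
\end{proof}

\begin{remark}
In the shift model, $\kappa+S_1(0)$ is $\sqrt{n_1}$ times the mean of $D_1$. Along the alternatives of Theorem~\ref{thm:window}, the universal test thus rejects, up to events of vanishing probability, exactly when this standardized mean exceeds $\sqrt{\log\log n}$ in absolute value. This explains both the factor $m_1^{-1/2}$ and the power $1/2$ at the threshold.
\end{remark}

\section{Discussion}\label{sec:6}

The critical value of the LRT depends on the fluctuations of the maximal score, which are of order $L^{-1/2}$. In the SLRT they are dominated by Gaussian fluctuations of order one: those of $S_0(\that)$ under the null, and also those of the mean of $D_1$ at the threshold. This is why the limit theory of the SLRT can be developed without that of the LRT. Our estimates do not recover the Gumbel limit of $\lambda_n$, nor the auxiliary result of \citet{SD} that $|\that|$ is asymptotically uniform under $H_0$. Neither is needed for the three theorems.

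Lemma~\ref{lem:length} holds in any model, and an identity like \eqref{eq:shift} holds for a shift of any Gaussian location mixture. Whether they lead to similarly short arguments when both component means are unknown, or in higher dimensions, is a question we leave open.

\begin{thebibliography}{99}

\bibitem[Aza\"{\i}s et~al.(2006)]{AGM}
Aza\"{\i}s, J.-M., Gassiat, \'E., and Mercadier, C. (2006). Asymptotic distribution and local power of the log-likelihood ratio test for mixtures: bounded and unbounded cases. \emph{Bernoulli}, 12:775--799.

\bibitem[Bickel and Chernoff(1993)]{BC}
Bickel, P. and Chernoff, H. (1993). Asymptotic distribution of the likelihood ratio statistic in a prototypical non regular problem. In \emph{Statistics and Probability: A Raghu Raj Bahadur Festschrift}, 83--96. Wiley Eastern.

\bibitem[Chardon et~al.(2026)]{CPZ}
Chardon, H., Pathak, R., and Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.

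\bibitem[Dunn et~al.(2023)]{DRBW}
Dunn, R., Ramdas, A., Balakrishnan, S., and Wasserman, L. (2023). Gaussian universal likelihood ratio testing. \emph{Biometrika}, 110:319--337.

\bibitem[G\'orecki et~al.(2024)]{GLMM}
G\'orecki, W., Lu, X., Macchiavello, C., and Maccone, L. (2024). Mutual information bounded by Fisher information. arXiv preprint.

\bibitem[Hall and Stewart(2005)]{HS}
Hall, P. and Stewart, M. (2005). Theoretical analysis of power in a two-component normal mixture model. \emph{J. Statist. Plann. Inference}, 134:158--179.

\bibitem[Hartigan(1985)]{Har}
Hartigan, J.~A. (1985). A failure of likelihood asymptotics for normal mixtures. In \emph{Proceedings of the Berkeley Conference in Honor of Jerzy Neyman and Jack Kiefer, Vol.~II}, 807--810. Wadsworth.

\bibitem[Ibragimov and Has'minskii(1981)]{IH}
Ibragimov, I.~A. and Has'minskii, R.~Z. (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer.

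\bibitem[Ingster and Suslina(2003)]{IS}
Ingster, Yu.~I. and Suslina, I.~A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.

\bibitem[Liu and Shao(2004)]{LS}
Liu, X. and Shao, Y. (2004). Asymptotics for the likelihood ratio test in a two-component normal mixture model. \emph{J. Statist. Plann. Inference}, 123:61--81.

\bibitem[Melo(2026)]{Melo}
Melo, P.~B. (2026). Pointwise mutual information bounded by stochastic Fisher information. arXiv:2603.12573.

\bibitem[Shi and Drton(2024)]{SD}
Shi, H. and Drton, M. (2024). On universal inference in Gaussian mixture models. arXiv:2407.19361.

\bibitem[Shtarkov(1987)]{Sht}
Shtarkov, Yu.~M. (1987). Universal sequential coding of single messages. \emph{Probl. Inf. Transm.}, 23:175--186.

\bibitem[Strieder and Drton(2022)]{StD}
Strieder, D. and Drton, M. (2022). On the choice of the splitting ratio for the split likelihood ratio test. \emph{Electron. J. Stat.}, 16:6631--6650.

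\bibitem[Tse and Davison(2022)]{TD}
Tse, T. and Davison, A.~C. (2022). A note on universal inference. \emph{Stat}, 11:e501.

\bibitem[van~der Vaart(1998)]{vdV}
van~der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[von Bahr and Esseen(1965)]{vBE}
von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.}, 36:299--303.

\bibitem[Wasserman et~al.(2020)]{WRB}
Wasserman, L., Ramdas, A., and Balakrishnan, S. (2020). Universal inference. \emph{Proc. Natl. Acad. Sci. USA}, 117:16880--16890.

\end{thebibliography}

\end{document}
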